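\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.9cm,right=2.9cm,top=2.8cm,bottom=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\mS}{\mathcal S}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}

\title[Quasi-linear ground states in high dimensions]{Monotonicity of the Mass and Stability of All Quasi-linear Schr\"odinger Ground States in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the positive solution $u_\lambda$ of
$$-\Delta u-\Delta(|u|^2)u+\lambda u=|u|^{p-2}u\quad\text{in }\R^N .$$
When $p>2+\frac4N$ and $N\le6$, the mass $\|u_\lambda\|_2^2$ is known to decrease for small $\lambda$, which signals instability. We prove that this disappears in high dimensions. For every $\eps>0$, all large $N$ and all $2+\frac{4+\eps}N\le p\le4$, the mass has positive derivative at \emph{every} frequency. The constant $4$ in the lower bound is optimal. The range contains the cubic superfluid film equation and, for $N$ large, every fixed exponent that is admissible in all dimensions.

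\textbf{Normalized solutions:} in this range a positive radial solution of mass $a$ exists if and only if $a\ge a_0$, where $a_0$ is the mass of the zero-frequency solution, and it is unique.

\textbf{Stability:} in this range every ground state with $\lambda>0$ is orbitally stable, as conjectured by Colin, Jeanjean and Squassina.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the quasi-linear Schr\"odinger equation
\begin{equation}\label{evol}
i\partial_t\psi+\Delta\psi+\Delta(|\psi|^2)\psi+|\psi|^{p-2}\psi=0\quad\text{in }\R^+\times\R^N,
\end{equation}
where $N\ge3$, $2<p<2\cdot2^*$ and $2^*=\frac{2N}{N-2}$. It arises in plasma physics and, for $p=4$, in the theory of superfluid films; see \cite{CJS}. A standing wave $e^{i\lambda t}u(x)$ has a profile solving
\begin{equation}\label{stat}
-\Delta u-\Delta(|u|^2)u+\lambda u=|u|^{p-2}u\quad\text{in }\R^N.
\end{equation}
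We work in $X=\{u\in H^1(\R^N,\mathbb C):\nabla|u|^2\in L^2\}$, with the distance $d_X(u,\tilde u)=\|u-\tilde u\|_{H^1}+\|\nabla(|u|^2-|\tilde u|^2)\|_2$. The energy and the mass constraint are
$$I(u)=\frac12K(u)-\frac1p\|u\|_p^p,\qquad K(u)=\|\nabla u\|_2^2+\frac12\|\nabla|u|^2\|_2^2,\qquad \mS_a=\{u\in X:\|u\|_2^2=a\}.$$

Eq.\eqref{stat} can be studied at fixed frequency or at fixed mass. At fixed $\lambda>0$, a change of unknown makes it semi-linear \cite{CJ,LWW}. It has a unique positive radial solution $u_\lambda$, the \emph{ground state}, which is non-degenerate \cite{GRN}. The two points of view are linked by
$$M(\lambda):=\|u_\lambda\|_2^2 .$$
The roots of $M(\lambda)=a$ count the positive solutions on $\mS_a$. The sign of $M'(\lambda)$ is expected to decide the stability of $u_\lambda$ \cite{GSS}.

In the mass supercritical case $p>4+\frac4N$, ground states are unstable by blow-up \cite{CJS}. Jeanjean, Zhang and Zhong \cite{JZZ} settled the existence of energy ground states in this case. For $N\ge5$ they exist exactly when $a\le a_0$, where $a_0$ is the mass of the positive radial solution $u_0$ of Eq.\eqref{stat} with $\lambda=0$. They point out that deciding the stability of $u_\lambda$ for all $\lambda$ has remained out of reach.

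In the mass subcritical case $p<4+\frac4N$, Colin, Jeanjean and Squassina \cite{CJS} conjectured that all ground states are orbitally stable. They proved the stability of the \emph{set} of minimizers of $I$ on $\mS_a$ when the minimum is negative. The later evidence for $p>2+\frac4N$ went against the conjecture:
\begin{itemize}
\item Jeanjean, Luo and Wang \cite{JLW} found, besides a local or global minimizer, a second positive solution of mountain pass type, which they expected to be unstable. For $N\ge5$ they needed $p\le2^*$, and they left open whether this is a true obstruction.
\item Genoud and Rota Nodari \cite{GRN} showed that $M$ decreases near $\lambda=0$ if $p\le2^*$ or $N\le6$. For $N\ge7$ they left the sign open in a range of exponents that contains any fixed $p\in(2,4)$ once $N$ is large.
\end{itemize}

\textbf{Our contribution.} We determine the sign of $M'$ on the whole branch in high dimensions, for all $p\le4$ above an asymptotically optimal lower bound. It is positive. So the conjecture of \cite{CJS} is true there, and the second solution of \cite{JLW} does not exist.

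The proof excludes critical points of $M$ directly. At such a point, the derivative in $\lambda$ of the mass contained in a ball is non-negative for every ball. We express $\frac{d}{d\lambda}\|\nabla u_\lambda\|_2^2$ through this quantity and compare the result with the value imposed by the Pohozaev identity. The comparison works because the profile is very steep near the sphere that carries its mass.

Some ingredients are borrowed. The monotonicity of $-rv_r/v$ in Lemma \ref{lem:Y} follows the Pohozaev function arguments of \cite{KZ,OS}. The passage from convexity of the action to stability is due to Shatah \cite{Sh}. The analogous mass curve for the semi-linear double-power equation is studied in \cite{LRN,Luo}. Luo \cite{Luo} also uses the variation of the mass in balls, to rewrite the linearized quadratic form in dimension three.

\section{Main results}

\subsection{The mass along the branch of ground states}

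For $N\ge5$ and $2^*<p<2\cdot2^*$, Eq.\eqref{stat} with $\lambda=0$ has a unique positive radial solution $u_0\in X$; see \cite{GRN,JZZ}. We set $a_0:=\|u_0\|_2^2$.

\begin{theorem}\label{th1}
For every $\eps>0$ there is $N_\eps$ such that, if
\begin{equation}\label{range}
N\ge N_\eps\qquad\text{and}\qquad 2+\frac{4+\eps}{N}\le p\le4,
\end{equation}
then $M'(\lambda)>0$ for all $\lambda>0$, and $M$ maps $(0,\infty)$ onto $(a_0,\infty)$.
\end{theorem}

We always take $N_\eps$ so large that Eq.\eqref{range} implies $N\ge5$ and $p>2^*$. The table compares Theorem \ref{th1} with \cite[Theorem 1.3]{GRN}.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
Dimension & Exponent & Behavior of $M$ & Reference\\
\hline
$3\le N\le6$ & $2+\frac4N<p<2\cdot2^*$ & decreasing near $0$ & \cite{GRN}\\
\hline
$N\ge7$ & $2+\frac4N<p\le2+\frac4{N-2}$ & decreasing near $0$ & \cite{GRN}\\
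\hline
$N\ge N_\eps$ & $2+\frac{4+\eps}N\le p\le4$ & increasing on $(0,\infty)$ & Theorem \ref{th1}\\
\hline
$N\ge7$ & $4+\frac4N\le p<2\cdot2^*$ & decreasing near $0$ & \cite{GRN}\\
\hline
\end{tabular}
\end{center}

\begin{remark}
By the second line, Theorem \ref{th1} is false with $\eps=0$. By the first line, a restriction on the dimension is necessary, even for $p=4$. Since $2\cdot2^*\downarrow4$ as $N\to\infty$, the exponents admissible in every dimension are exactly those in $(2,4]$. Theorem \ref{th1} applies to each of them for all large $N$.
\end{remark}

\subsection{Normalized solutions and orbital stability}

Write $K_\lambda:=K(u_\lambda)$. This is an increasing function of $\lambda$, see Eq.\eqref{action} below, and we set $K_0:=\lim_{\lambda\to0^+}K_\lambda$.

\begin{theorem}\label{th2}
Assume Eq.\eqref{range}, and consider positive radial solutions $u\in\mS_a$ of Eq.\eqref{stat}, with $\lambda\in\R$ unknown.
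\begin{itemize}
\item[(i)] If $a<a_0$, there is none.
\item[(ii)] If $a=a_0$, the only one is $u_0$.
\item[(iii)] If $a>a_0$, there is exactly one, and $\lambda>0$. Up to translation and phase, it is the unique minimizer of $I$ on $\{u\in\mS_a:K(u)>K_0\}$.
\end{itemize}
\end{theorem}

By a \emph{solution} of Eq.\eqref{evol} we mean a solution $\psi\in C([0,T_\psi);X)$ that conserves mass and energy. For $p=4$, \cite[Theorem 1.1]{CJS} provides such solutions for all sufficiently smooth data. As in \cite{CJS}, stability is understood on the interval of existence.

\begin{theorem}\label{th3}
Assume Eq.\eqref{range}. For every $\lambda>0$ the ground state $u_\lambda$ is orbitally stable: for each $\eta>0$ there is $\eta'>0$ such that every solution with $d_X(\psi(0),u_\lambda)<\eta'$ satisfies
$$\inf_{\alpha\in\R,\ z\in\R^N}d_X\big(\psi(t),e^{i\alpha}u_\lambda(\cdot-z)\big)<\eta\qquad\text{for all }t\in[0,T_\psi).$$
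\end{theorem}

\begin{remark}
Theorem \ref{th2} shows that the restriction $p\le2^*$ in \cite[Theorem 1.1(ii)]{JLW} cannot be removed. It also shows that their local minimizers continue exactly down to the mass $a_0$. Thus $a_0$, which is the largest mass of an energy ground state in \cite{JZZ}, is here the smallest mass of a positive radial solution.
\end{remark}

\begin{remark}
We do not compute $N_\eps$, and the proof would give a very large value. We do not determine the number of critical points of $M$ in moderate dimensions, nor in the two thin windows of exponents next to $2+\frac4N$ and $4+\frac4N$.
\end{remark}

\section{Preliminaries}

From now on
$$q:=\frac{p-2}2,\qquad\kappa:=1-q+\frac2N .$$

\subsection{The dual problem}

Let $\varphi$ be the odd solution of $\varphi'=(1+2\varphi^2)^{-1/2}$ and let $n:=\varphi\varphi'$. Then $v=v_\lambda:=\varphi^{-1}(u_\lambda)$ solves
\begin{equation}\label{dual}
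-\Delta v=f(v):=n(v)\big(|\varphi(v)|^{2q}-\lambda\big)\quad\text{in }\R^N,
\end{equation}
and $\|\nabla v\|_2^2=K_\lambda$. The primitive of $f$ is $F=F_\lambda=\frac1p|\varphi|^p-\frac\lambda2\varphi^2$. We use the following known facts.

\begin{proposition}\label{known}
Let $N\ge3$, $2<p<2\cdot2^*$ and $\lambda>0$.
\begin{itemize}
\item[(a)] The positive solution of Eq.\eqref{dual} is unique up to translation. It is smooth, $v_r<0$ for $r=|x|>0$, and it decays exponentially with its first two derivatives. The operator $L=-\Delta-f_v(v)$ has no radial kernel \cite[Theorems 1.1 and 1.2]{GRN}.
\item[(b)] For all $z\in H^1(\R^N,\R)$,
\begin{equation}\label{BL}
\int_{\R^N}F_\lambda(z)\le\frac{N-2}{2N}K_\lambda\Big(\frac{\|\nabla z\|_2^2}{K_\lambda}\Big)^{\frac N{N-2}} .
\end{equation}
If $z\ge0$ and $\|\nabla z\|_2^2=K_\lambda$, equality holds exactly for the translates of $v_\lambda$. This is \cite[Theorem 2]{BL} combined with (a).
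\item[(c)] If $N\ge5$ and $p>2^*$, then $M(\lambda)\to a_0$ as $\lambda\to0^+$ \cite[Theorem 1.3]{GRN}.
\item[(d)] If $p<4+\frac4N$, then for all large $a$ the energy has a minimizer on $\mS_a$, and it is a ground state for some $\lambda>0$ \cite[Lemma 1.1 and Theorem 1.2]{JLW}. Hence $M$ is unbounded.
\end{itemize}
\end{proposition}

By (a) and the implicit function theorem, $\lambda\mapsto v_\lambda$ is $C^1$ in $H^1\cap L^\infty$. The derivative $w=\partial_\lambda v_\lambda$ solves $Lw=-n(v)$. It is smooth, and $w$ and $\nabla w$ are bounded.

Let $T=T(\lambda):=\|\nabla u_\lambda\|_2^2$ and $K=K_\lambda$. The Pohozaev identity for Eq.\eqref{dual} gives
\begin{equation}\label{action}
d(\lambda):=I(u_\lambda)+\frac\lambda2M=\frac KN,\qquad\text{so that}\qquad K'=Nd'=\frac N2M=:\mu .
\end{equation}
Stationarity of $I$ under mass-preserving dilations gives $K+\frac N2(K-T)=\frac{Nq}p\|u_\lambda\|_p^p$. Eliminating $\|u_\lambda\|_p^p$ and then differentiating in $\lambda$, we find
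\begin{equation}\label{poho}
T+q\lambda M=\Big(\kappa+\frac{2q}N\Big)K,\qquad T'+q\lambda M'=\kappa\mu .
\end{equation}

\subsection{The shape of the profile}

We regard radial functions as functions of $t=\log r\in\R$. On them a prime denotes $d/dt$, while $M'$, $T'$, $K'$ remain derivatives in $\lambda$. Until the end of Section \ref{sec4}, unmarked integrals are taken in $dt$ over $\R$, and $M,T,K,\mu$ are divided by $|\mathbb S^{N-1}|$. Put
\begin{gather*}
\rho=u_\lambda^2,\qquad g=\rho^q-\lambda,\qquad\vt=\frac{2\rho}{1+2\rho},\qquad Y=-\frac{\rho'}\rho,\qquad H=\frac Y{r^2},\\
m=r^N\rho,\qquad A=Ym,\qquad E=r^Nv_r^2,\qquad\Phi=2(1-\vt)r^2g=\frac{\vt r^2g}\rho .
\end{gather*}
Then $M=\int m$, $2\mu=\int A$, $K=\int E$ and $T=\int(1-\vt)E$. We have $m'=(N-Y)m$ and $\vt'=-\vt(1-\vt)Y$. Since $\rho'=2n(v)v'$,
\begin{equation}\label{dens}
A=-2n(v)r^Nv',\qquad(1-\vt)E=\frac14HA,\qquad\frac{Ag}E=\frac{2\Phi}Y=-\frac{2rf(v)}{v_r}.
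\end{equation}
The equation takes the two forms
\begin{equation}\label{ricc}
Y'=\frac{1+\vt}2Y^2-(N-2)Y+\Phi,\qquad\frac{E'}E=\frac{2\Phi}Y-(N-2).
\end{equation}

Next we record the structure of $f$. Let
$$\beta:=\frac{2n(v)v}\rho=2\int_0^1\sqrt{1-\vt(1-\sigma^2)}\,d\sigma\in(1,2),\qquad\text{so that}\quad\frac{d\beta}{d\vt}\le-\frac23 .$$
A direct computation gives $vf_v=\beta\,n(v)\big(q\rho^q+\frac12(1-\vt)g\big)$. Consequently
\begin{equation}\label{struct}
\begin{cases}
vf_v-f>0&\text{where }g\le0,\\
vf_v/f=\beta\big(\frac{q\rho^q}g+\frac{1-\vt}2\big)\text{ is positive and decreasing in }v&\text{where }g>0.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:Y}
The function $\theta=-v'/v$ satisfies $\theta'>0$. The function $Y$ increases from $0$ to $+\infty$, and
\begin{gather}
\tfrac13\vt(1-\vt)Y^2<Y'\le Y^2+2Y,\label{Yp}\\
Y\big(N-2-\tfrac{1+\vt}2Y\big)<\Phi\le NY,\qquad E'/E\ge N-2-2Y.\label{Phi}
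\end{gather}
\end{lemma}

\begin{proof}
Let $\mathcal P=E+(N-2)r^{N-2}vv'+2r^NF(v)$. It vanishes at $t=\pm\infty$, and $\mathcal P'=r^N\big(2NF-(N-2)vf\big)$. The $v$-derivative of the bracket is $(N+2)f-(N-2)vf_v$. By Eq.\eqref{struct} this is negative for small $v$ and changes sign at most once. The same is then true of the bracket. So $\mathcal P$ first increases and then decreases, and $\mathcal P>0$. Now
$$\theta'=\theta^2-(N-2)\theta+\frac{r^2f}v=\frac{\mathcal P}{r^{N-2}v^2}+\frac{r^2(vf-2F)}{v^2}.$$
By Eq.\eqref{struct}, there is $v_1\le\infty$ such that $vf_v-f>0$ for $0<v<v_1$, while $vf_v-f<0<f$ for $v>v_1$. Where $v\le v_1$ we have $vf>2F$, hence $\theta'>0$. Where $v>v_1$ we have $(r^2f/v)'>0$, so $\theta''>0$ at any zero of $\theta'$. Since $\theta'>0$ near $-\infty$, there is no such zero.

As $Y=\beta\theta$, we obtain $Y'/Y>\beta'/\beta\ge\frac13\vt(1-\vt)Y$. The exponential decay of $\rho$ forces $Y\to+\infty$.

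If $g(r)>0$, then $f(v)$ is decreasing on $[0,r]$, so $-r^{N-1}v_r\ge r^Nf/N$. By Eq.\eqref{dens} this means $\Phi\le NY$, which is trivial where $g\le0$. The remaining inequalities follow from Eq.\eqref{ricc}.
\end{proof}

For $s>0$ we define $t_s$ by $Y(t_s)=sN$. We also set $A_+(t):=\int_t^\infty A=m(t)+N\int_t^\infty m$, and we note that $m\le A_+\le2\mu$.

\subsection{Critical points of the mass}

Define
$$\zeta=-\frac w{v'},\qquad J=E\zeta'=r^{N-2}(wv''-w'v'),\qquad\Omega(t)=\int_{-\infty}^tA\zeta .$$
Thus $\Omega(t)$ is the $\lambda$-derivative of the mass in the ball of radius $e^t$, and $\Omega(+\infty)=M'$. From $Lw=-n(v)$ and $Lv'=2f$ we get
\begin{equation}\label{lin}
J'=A\big(\tfrac12-g\zeta\big),\qquad J(\pm\infty)=0 .
\end{equation}

\begin{lemma}\label{lem:crit}
Assume $M'(\lambda)=0$. Then $\zeta$ is positive near $-\infty$ and bounded near $+\infty$, and $\Omega\ge0$. Moreover,
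\begin{equation}\label{flux}
\int\Omega|g'|=\mu,\qquad-J\le g\Omega+\frac12A_+,
\end{equation}
and, with $G:=\int r^{-2}\Omega\,Y'\ge0$,
\begin{equation}\label{key}
\kappa\mu+\frac{N-2}4G=\frac{N-2}2\int\Omega H-\int(1-\vt)J .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: there is no point where $g<0$, $J\le0$ and $J'\le0$.} Where $g<0$ we have $J'=A|g|(\zeta-\frac1{2g})$, and $\frac1{2g}$ is increasing. After such a point, $\zeta-\frac1{2g}$ would stay negative and $J$ would decrease strictly. This contradicts $J(+\infty)=0$.

\emph{Step 2: every component of $\{J>0\}$ extends to $+\infty$.} Let $(\tau_1,\tau_2)$ be a component with $\tau_2<\infty$. Then $J'(\tau_2)\le0$, so $g(\tau_2)\ne0$, and Step 1 gives $g(\tau_2)>0$. Put $J_0=E(1/\theta)'$, which is negative by Lemma \ref{lem:Y}. On $\{g>0\}$,
$$J'=Ag(b-\zeta),\qquad J_0'=Ag(b_0-1/\theta),\qquad b=\frac1{2g},\quad b_0=\frac12\Big(\frac{vf_v}f-1\Big).$$
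The second equation comes from $Lv=f-vf_v$. Both $b$ and $b_0$ increase with $t$. Hence
$$\Pi:=\frac{J'J_0-J_0'J}{Ag}=(b-\zeta)J_0-(b_0-1/\theta)J$$
satisfies $\Pi'=b'J_0-b_0'J<0$ on $(\tau_1,\tau_2)$. But $\Pi(\tau_2)\ge0$, while $\Pi(\tau_1)\le0$ if $\tau_1$ is finite and $\Pi=O(r^{N-2})\to0$ at $-\infty$. This is a contradiction.

\emph{Step 3: the sign of $\Omega$.} By Step 2 there is $t_*\in[-\infty,\infty]$ such that $\zeta'\le0$ before $t_*$ and $\zeta'>0$ after $t_*$. On $(t_*,\infty)$ we have $\zeta<0$. Otherwise $J$ and $J'$ would both be positive for large $t$. If $t_*=\infty$, Step 1 gives $\zeta>\frac1{2g}$ for large $t$. So $\zeta$ is bounded near $+\infty$ in both cases. Since $\int A\zeta=0$ and $\zeta\not\equiv0$, the function $\zeta$ is first positive and then non-positive. Therefore $\Omega\ge0$.

\emph{Step 4: the identities.} Integrating Eq.\eqref{lin} by parts,
$$-J(t)=g\Omega(t)+\int_{-\infty}^t\Omega|g'|-\frac12\int_{-\infty}^tA .$$
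Letting $t\to\infty$ gives the first formula in Eq.\eqref{flux}, and the second follows.

Next, $T$ is the integral over $\R^N$ of $\varphi'(v)^2|\nabla v|^2$, and $\varphi'(v)^2=1-\vt$. Differentiating in $\lambda$ and using Eq.\eqref{dual},
$$T'=\int(1-\vt)\,r^N(v_rw_r+fw)=\int(1-\vt)\big((N-2)E\zeta-J\big).$$
By Eq.\eqref{dens}, $\int(1-\vt)E\zeta=\frac14\int H\Omega'=-\frac14\int\Omega H'$, and $H'=r^{-2}Y'-2H$. Finally $T'=\kappa\mu$ by Eq.\eqref{poho}.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sec4}

Throughout this section we fix $\eps\in(0,1)$ and assume
$$q_0:=\frac{2+\eps}N\le q\le1 .$$
As $\eps$ is arbitrary, this covers Eq.\eqref{range}. The dimension $N$ is large, depending only on $\eps$. Positive constants $c,C$ and the terms $O(\cdot)$ depend only on $\eps$, and are uniform in $q$ and $\lambda$. We set
$$\Lambda_0=3073,\qquad\delta=\frac\eps{160\Lambda_0}.$$

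\subsection{Steepness of the profile}

The density $m$ is maximal at $t_1$. We show that $Y$ crosses the level $N$ quickly, unless $\rho$ is very large there. Differentiating the definition of $\Phi$, and using $\rho^q\ge\max\{g,0\}$, we have
\begin{equation}\label{Phip}
\Phi'\le\Phi\,(2+\vt Y-\tilde qY)\qquad\text{for every }\tilde q\in[0,q].
\end{equation}

\begin{lemma}\label{lem:steep}
At every point of $[t_{1/4},t_{1+\delta}]$, either $Y'\ge32N$ or $1-\vt\le\Lambda_0/N$.
\end{lemma}

\begin{proof}
Suppose both fail at a point $\tau$. By Eq.\eqref{Yp}, $\vt(1-\vt)<1536/N$ at $\tau$. Hence $\vt\le(\Lambda_0-1)/N$ at $\tau$, and so on $[\tau,\infty)$.

Write $Y=sN$ and $\Phi=Y'+\Phi_0$, where $\Phi_0=Y(N-2-\frac{1+\vt}2Y)$. Differentiating Eq.\eqref{ricc} and using Eq.\eqref{Phip} with $\tilde q=q_0$,
$$Y''\le\big((1+2\vt)Y-N+4-q_0Y\big)Y'-\tfrac12\vt(1-\vt)Y^3+\Phi_0(2+\vt Y-q_0Y).$$
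At points $t\ge\tau$ with $Y'\le\Lambda_0N$ and $\frac14\le s\le\frac32$, the right-hand side equals
$$(s-1)NY'+N^2\Big[N\vt s^2(1-s)+s(2-s)(1-s)-\eps s^2\big(1-\tfrac s2\big)\Big]+O(N).$$
Since $s^2(1-\frac s2)\ge\frac1{20}$ in this range, at these points
\begin{equation}\label{Ypp}
Y''\le(s-1)NY'+\Lambda_0N^2(1-s)_+-\frac\eps{40}N^2 .
\end{equation}
By the choice of $\delta$, the right-hand side is negative when $Y'=\Lambda_0N$ and $s\le1+2\delta$. Therefore $Y'\le\Lambda_0N$ on $[\tau,t_{1+2\delta}]$.

In particular, the interval $[t_{1+\delta},t_{1+2\delta}]$ has length at least $\delta/\Lambda_0$. On it Eq.\eqref{Ypp} gives $Y''\le-\eps N^2/80$. For large $N$ this makes $Y'$ negative, contrary to Lemma \ref{lem:Y}.
\end{proof}

We also need a bound in the exterior region. If $0\le j\le\delta N/4$ and $t\ge t_{1+\delta/2}$, then $\delta Y/8\le Y-N-j\le Y$. Integrating $(r^jm)'=-(Y-N-j)r^jm$ gives
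\begin{equation}\label{tail}
r^jm\le\int_t^\infty r^jA\le\frac8\delta\,r^jm .
\end{equation}

\subsection{An inequality at critical points}

The next result removes $w$ from the problem: its right-hand side involves only the profile. Let
$$\mathcal R:=\frac12\int_{t_{1/4}}^\infty(1-\vt)A_+ .$$

\begin{proposition}\label{prop:main}
If $M'(\lambda)=0$, then $\displaystyle\kappa\mu\le\mathcal R+\frac{C\mu}{qN^2}$.
\end{proposition}

\begin{proof}
We show that the terms in Eq.\eqref{key} other than $\mathcal R$ are absorbed by $G$, up to the stated error.

\emph{Step 1: the region $t\le t_{1/4}$.} Let $h=-\zeta'/\zeta$. Near $r=0$ we have $\zeta=c_0r^{-2}+c_1+O(r^2)$, and $\zeta$ is positive and non-increasing there. So $h$ tends to $2$ or to $0$ at $-\infty$. As long as $\zeta>0$, Eq.\eqref{lin} and Eq.\eqref{dens} give
$$h'<h^2-\frac{E'}Eh+\frac{2\Phi}Y .$$
For $t\le t_{1/3}$ and $h=7$, the right-hand side is at most $63-N/3<0$ by Eq.\eqref{Phi}. Hence $\zeta>0$ and $-\zeta'\le7\zeta$ on $(-\infty,t_{1/3}]$.

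On this half-line $A'/A\ge N-Y\ge2N/3$. Thus $\Omega'\ge(2N/3-7)\Omega$, and $(r^{-2}\Omega)'\ge\frac N2r^{-2}\Omega$. It follows that
$$G\ge\frac N{12}(r^{-2}\Omega)(t_{1/4})=\frac13(\Omega H)(t_{1/4}),\qquad\int_{-\infty}^{t_{1/4}}\Omega H\le\frac2N(\Omega H)(t_{1/4})\le\frac6NG .$$
Moreover $-(1-\vt)J\le\frac74H\Omega'$ and $H'\ge-2H$. An integration by parts gives $-\int_{-\infty}^{t_{1/4}}(1-\vt)J\le CG$.

For $t\ge t_{1/4}$ we use Eq.\eqref{flux} and $(1-\vt)g\le NH/2$, which is Eq.\eqref{Phi}. Then Eq.\eqref{key} yields
\begin{equation}\label{key2}
\kappa\mu+\Big(\frac N4-C\Big)G\le N\int_{t_{1/4}}^\infty\Omega H+\mathcal R .
\end{equation}

\emph{Step 2: the region $t_{1/4}\le t\le t_{1+\delta}$.} Where $Y'\ge32N$, we have $N\Omega H\le\frac N{16}r^{-2}\Omega Y'$.

At the other points $\rho\ge cN$, by Lemma \ref{lem:steep}. At $t_{1/4}$ we have $r^2\rho^{q-1}\ge\Phi\ge N^2/6$ by Eq.\eqref{Phi}, and $r^2\rho^{q-1}$ is increasing because $q\le1$. Since $|g'|=qY\rho^q$, at these points
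$$NH\le\frac{2N^2}{r^2}\le12\rho^{q-1}\le\frac C{qN^2}|g'| .$$
With Eq.\eqref{flux} we conclude that
\begin{equation}\label{mid}
N\int_{t_{1/4}}^{t_{1+\delta}}\Omega H\le\frac N{16}G+\frac{C\mu}{qN^2}.
\end{equation}

\emph{Step 3: the region $t\ge t_{1+\delta}$.} By the definition of $G$, there is $\bar t\in[t_{1+\delta/2},t_{1+\delta}]$ with $\Omega(\bar t)/\bar r^2\le2G/(\delta N)$, where $\bar r=e^{\bar t}$. On $[\bar t,\infty)$ consider
$$\mathcal Lz=-\Big(\frac{z'}A\Big)'-\frac{g_+}Ez,\qquad B(t)=\int_t^\infty r^kA,\qquad k=\frac{\delta N}4 .$$
On this half-line, Eq.\eqref{dens} and Eq.\eqref{Phi} give $g_+m/E=2\Phi_+/Y^2\le2$ and $m/E\le4r^2/N^2$. Hence, by Eq.\eqref{flux} and Eq.\eqref{tail},
$$\mathcal L\Omega\le\frac{A_+}{2E}\le\frac{16r^2}{\delta N^2},\qquad\mathcal LB\ge\Big(k-\frac{16}\delta\Big)r^k\ge\frac k2r^k .$$
Let $\Lambda=\Omega(\bar t)/B(\bar t)+32\,\bar r^{2-k}/(k\delta N^2)$, so that $\mathcal L(\Omega-\Lambda B)\le0$. We claim that $\Omega\le\Lambda B$. The quotient $\Omega/B$ is below $\Lambda$ at $\bar t$, and it tends to $0$ at $+\infty$ because $\zeta$ is bounded. At an interior maximum with value $\Lambda'>\Lambda$ we would have $0\le\mathcal L(\Omega-\Lambda'B)<0$. This proves the claim.

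Using Eq.\eqref{tail} with $j=k$ and $j=k-2$, we obtain
\begin{equation}\label{ext}
\begin{aligned}
N\int_{\bar t}^\infty\Omega H&\le CN\Lambda\int_{\bar t}^\infty r^{k-2}A\le CN\Lambda\,\bar r^{k-2}m(\bar t)\\
&\le CN\Big(\frac{\Omega(\bar t)}{\bar r^2}+\frac\mu{N^3}\Big)\le CG+\frac{C\mu}{N^2}.
\end{aligned}
\end{equation}
Insert Eq.\eqref{mid} and Eq.\eqref{ext} in Eq.\eqref{key2}. For large $N$ the terms containing $G$ can be dropped.
\end{proof}

\subsection{Reduction to exponents close to $p=4$}

\begin{lemma}\label{lem:red}
If $M'(\lambda)=0$, then $\kappa\le C/N$ and $\rho(t_{1/4})\ge cN$.
\end{lemma}

\begin{proof}
By Eq.\eqref{tail}, $\int_{t_{1+\delta}}^\infty A_+\le CM\le C\mu/N$. Since $(\log\frac1\vt)'=(1-\vt)Y$, the integral of $1-\vt$ over $\{t\ge t_{1/4},\ \vt\ge\frac14\}$ is at most $C/N$. So Proposition \ref{prop:main}, together with $qN\ge2$, gives
$$\kappa\le|S|+\frac CN,\qquad S:=\Big\{t\in[t_{1/4},t_{1+\delta}]:\vt<\frac14\Big\}.$$
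On the interval $S$ we have $Y'\ge32N$ by Lemma \ref{lem:steep}. Hence $|S|\le\frac1{16}$, and therefore $q\ge\frac12$.

Now Eq.\eqref{Phi} gives $cN^2\le\Phi\le2N^2$ on $S$, and Eq.\eqref{Phip} with $\tilde q=\frac12$ gives $\Phi'\le(2-N/16)\Phi$ on $S$. Thus $|S|\le C/N$, and $\kappa\le C/N$.

By Eq.\eqref{poho} it follows that $T\le CK/N$. On $(-\infty,t_{1/3}]$ we have $E'\ge\frac N4E$, and $t_{1/3}-t_{1/4}\ge c/N$ by Eq.\eqref{Yp}. Consequently
$$K\le C\int_{t_{1/4}}^\infty E\le C\big(1+2\rho(t_{1/4})\big)T\le\frac CN\big(1+2\rho(t_{1/4})\big)K,$$
which gives the second assertion.
\end{proof}

\subsection{Exponents close to $p=4$ and proof of Theorem \ref{th1}}

In the remaining case both sides of Proposition \ref{prop:main} are of order $M$, so a numerical bound is needed.

\begin{lemma}\label{lem:num}
If $M'(\lambda)=0$, then $\mathcal R\le0.96\,M$.
\end{lemma}

\begin{proof}
Fix $R\ge20$. The terms $o(1)$ tend to $0$ as $N\to\infty$ with $R$ fixed. Put
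$$y=\frac{2Y}N,\qquad Z=\{t:1/R\le\rho\le R^2\},\qquad\vt_0(y)=\frac{y(4-y)}{2+y^2}=1-\frac{2(y-1)^2}{2+y^2}.$$
By Lemma \ref{lem:red}, $1-q=O(1/N)$, and $y\ge\frac12$ wherever $\rho\le N^{1/2}$.

\emph{Step 1: $\vt\ge\vt_0(y)-o(1)$ on $Z\cap\{y\le4\}$.} By Eq.\eqref{ricc} and $Y'>0$, it suffices to show that
\begin{equation}\label{bessel}
\Phi\le(1+o(1))\,\vt\,\frac{N^2}4\qquad\text{on }Z\cap\{y\le4\}.
\end{equation}
If $\lambda\ge R^2$, then $\Phi\le0$ on $Z$. So let $\lambda<R^2$, and take $\tau\in Z$ with $y(\tau)\le4$.

The interval $Z'=\{N^{1/4}\le\rho\le N^{1/2}\}$ lies to the left of $\tau$, so $N/4\le Y\le2N$ on it. Its length is at least $\frac{\log N}{8N}$. Hence $Y'=o(N^2)$ at some point of $Z'$. At that point Eq.\eqref{ricc} gives
$$(1+o(1))\,r^2\rho^{q-1}=\Phi\le Y'+\frac{N^2}{2(1+\vt)}=(1+o(1))\frac{N^2}4 .$$
That point is at distance $o(1)$ from $\tau$, and in between $(\log r^2\rho^{q-1})'=2+(1-q)Y=O(1)$. Since $\Phi\le\vt r^2\rho^{q-1}$, Eq.\eqref{bessel} follows.

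\emph{Step 2: consequences.} On $[\frac12,\frac72]$ we have $\vt_0\ge\vt_0(\frac72)=\frac7{57}$. At the right end of $Z$ we have $\vt\le\frac1{11}$, so $y>\frac72$ there. Also $\vt_0(1)=1$, whereas $\vt$ stays away from $1$ on $Z$. Hence $y\ne1$ on $Z$, and so $y>1$ on $Z$.

The function $\log(1/\vt_0)$ is convex on $(0,4)$, since its second derivative is at least $-\frac14+y^{-2}+(4-y)^{-2}>0$. It vanishes at $y=1$, and $\frac25\log\frac{57}7<0.84$. Therefore
\begin{equation}\label{ell}
\ell:=\log\frac1\vt\le0.84\,(y-1)+o(1)\qquad\text{on }Z\cap\{y\le\tfrac72\}.
\end{equation}
Over $\{R\le\rho\le R^2\}$ we have $\int Y=\log R$ and $\int Ym\le NM$. So this set contains a point $\hat t$ with $m(\hat t)\le NM/\log R$. Then
\begin{equation}\label{mean}
\int_{\hat t}^\infty(y-1)m=\int_{\hat t}^\infty m+\frac2Nm(\hat t)\le\Big(1+\frac2{\log R}\Big)M .
\end{equation}

\emph{Step 3: the estimate of $\mathcal R$.} Let $\tilde t=\max\{\hat t,t_{7/4}\}$. Note that $y(t_{7/4})=\frac72$, so $[\hat t,\tilde t]\subset Z$. Put
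$$\Theta(t)=\frac N2\int_{t_{1/4}}^t(1-\vt)=\int_{t_{1/4}}^t\frac{\ell'}y .$$
Then $\Theta(\hat t)\le2\ell(\hat t)\le1/R$. For $\hat t<t\le\tilde t$, using Eq.\eqref{ell} twice,
$$\Theta(t)\le\frac1R+0.84\log\Big(1+\frac{\ell(t)}{0.84}\Big)+o(1)\le\frac1R+0.84\log y(t)+o(1).$$
For $t\ge\tilde t$ we have $\int_t^\infty m\le\frac4{3N}m(t)$. Recalling that $A_+=m+N\int_t^\infty m$ and exchanging the order of integration,
$$\mathcal R\le\int_{t_{1/4}}^\infty m\,W,\qquad W:=\frac{1-\vt}2+\Theta(\min\{t,\tilde t\})+\frac23\mathbf 1_{\{t\ge\tilde t\}}.$$
We bound $W$ in three ranges.
\begin{itemize}
\item For $t<\hat t$, we have $W\le2/R$.
\item For $\hat t\le t<\tilde t$, we have $W\le\frac1R+0.84\log y+\frac{(y-1)^2}{2+y^2}+o(1)$. Here $\frac{y-1}{2+y^2}\le\frac15$, and $\log y\le0.0232+0.8(y-1)$ by the tangent line at $y=\frac54$.
\item For $t\ge\tilde t$, we have $y\ge\frac72$ and $W\le\frac1R+0.84\log\frac72+\frac76+o(1)\le\frac1R+2.22+o(1)$.
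\end{itemize}
In the last two ranges it follows that $W\le\frac1R+0.02+0.9(y-1)+o(1)$. By Eq.\eqref{mean},
$$\mathcal R\le\Big(0.92+\frac2R+\frac{1.8}{\log R}+o(1)\Big)M .$$
It remains to choose first $R$ and then $N$ large.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{th1}:}
Suppose that $M'(\lambda)=0$ for some $\lambda>0$. Since $q\le1$, we have $\kappa\mu\ge M$. By Lemma \ref{lem:red}, $q\ge\frac12$. So Proposition \ref{prop:main} and Lemma \ref{lem:num} give
$$M\le\kappa\mu\le\Big(0.96+\frac CN\Big)M,$$
which is impossible for large $N$. Hence the continuous function $M'$ has no zero. By Proposition \ref{known}(c) and (d), $M$ has the finite limit $a_0$ at $0$ and is unbounded. Therefore $M'>0$, and the range of $M$ is $(a_0,\infty)$.\hfill$\Box$

\section{Proofs of Theorem \ref{th2} and Theorem \ref{th3}}

We return to the usual normalization of integrals and assume Eq.\eqref{range}. By Eq.\eqref{action} and Theorem \ref{th1}, the action $d$ is strictly convex, and $\omega\mapsto K_\omega$ maps $(0,\infty)$ bijectively onto $(K_0,\infty)$.

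For $u\in X$, the function $z=\varphi^{-1}(|u|)$ belongs to $H^1$ and satisfies $\|\nabla z\|_2^2\le K(u)$. If $K(u)=K_\omega$, Eq.\eqref{BL} therefore gives
\begin{equation}\label{lower}
I(u)+\frac\omega2\|u\|_2^2=\frac12K_\omega-\int_{\R^N}F_\omega(z)\ge d(\omega).
\end{equation}
Equality forces $|u|$ to be a translate of $u_\omega$ and $|\nabla u|=|\nabla|u||$, so that $u$ has constant phase.

\medskip
\noindent\textbf{Proof of Theorem \ref{th2}:}
Let $u\in\mS_a$ be a positive radial solution. If $\lambda<0$, then $v=\varphi^{-1}(u)$ tends to $0$ at infinity and satisfies $-\Delta v\ge\frac{|\lambda|}2v$ for large $r$. By Sturm's comparison theorem $v$ changes sign, which is absurd. If $\lambda=0$, then $u=u_0$. If $\lambda>0$, then $u=u_\lambda$. The count now follows from Theorem \ref{th1}.

Let $a=M(\lambda)$, and let $u\in\mS_a$ satisfy $K(u)>K_0$. Write $K(u)=K_\omega$. Since $d'(\lambda)=a/2$, Eq.\eqref{lower} and strict convexity give
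$$I(u)\ge d(\omega)-\frac\omega2a\ge d(\lambda)-\frac\lambda2a=I(u_\lambda).$$
Equality holds only if $\omega=\lambda$ and $u$ is a translate of $u_\lambda$ times a constant phase.\hfill$\Box$

\begin{lemma}\label{lem:comp}
Let $(\phi_j)\subset X$ satisfy $\|\phi_j\|_2^2\to M(\lambda)$, $K(\phi_j)\to K_\lambda$ and $I(\phi_j)\to I(u_\lambda)$. After translations and along a subsequence, $\phi_j\to e^{i\alpha}u_\lambda$ in $X$ for some $\alpha\in\R$.
\end{lemma}

\begin{proof}
The functions $z_j=\varphi^{-1}(|\phi_j|)$ are bounded in $H^1$, and
$$\limsup\|\nabla z_j\|_2^2\le K_\lambda,\qquad\int_{\R^N}F_\lambda(z_j)\to\frac{N-2}{2N}K_\lambda>0 .$$
Since $2<p\le4$, we have $|\varphi(s)|^p\le C|s|^\nu$ for some $\nu\in(2,2^*)$, and $|f(s)|\le C|s|$. By Lions' vanishing lemma \cite{Li}, after translations and along a subsequence, $z_j\to z\ne0$ weakly in $H^1$ and almost everywhere. By the Brezis--Lieb lemma \cite{BrL},
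$$\int_{\R^N}F_\lambda(z_j)=\int_{\R^N}F_\lambda(z)+\int_{\R^N}F_\lambda(z_j-z)+o(1).$$
Let $\sigma=\|\nabla z\|_2^2/K_\lambda\in(0,1]$. Applying Eq.\eqref{BL} to both terms gives $1\le\sigma^{\frac N{N-2}}+(1-\sigma)^{\frac N{N-2}}$, so $\sigma=1$. Thus $\nabla z_j\to\nabla z$ in $L^2$, and $z$ realizes equality in Eq.\eqref{BL}. After a further translation, $z=v_\lambda$.

The masses converge, so $|\phi_j|\to u_\lambda$ in $L^2$. As $\varphi'$ and $\varphi\varphi'$ are bounded, also $\nabla|\phi_j|\to\nabla u_\lambda$ and $\nabla|\phi_j|^2\to\nabla u_\lambda^2$ in $L^2$. Then $K(\phi_j)\to K_\lambda$ gives $\|\nabla\phi_j\|_2\to\|\nabla u_\lambda\|_2$. A weak limit $\phi$ of $\phi_j$ in $H^1$ satisfies $|\phi|=u_\lambda>0$ and $\|\nabla\phi\|_2\le\|\nabla u_\lambda\|_2$. Hence $\phi=e^{i\alpha}u_\lambda$, and the convergence is strong.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{th3}:}
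Suppose that $u_\lambda$ is not stable. Then, for some arbitrarily small $\eta>0$, there are solutions $\psi_j$ with $\psi_j(0)\to u_\lambda$ in $X$, and times $\tau_j$, such that $\phi_j=\psi_j(\tau_j)$ is at distance exactly $\eta$ from the orbit of $u_\lambda$. By conservation, $\|\phi_j\|_2^2\to a:=M(\lambda)$ and $I(\phi_j)\to I(u_\lambda)$.

For $\eta$ small we have $K(\phi_j)=K_{\omega_j}$ with $\omega_j\in[\lambda/2,2\lambda]$. By Eq.\eqref{lower},
$$d(\omega_j)-\frac{\omega_j}2a\le d(\lambda)-\frac\lambda2a+o(1).$$
Strict convexity of $d$ gives $\omega_j\to\lambda$. Now Lemma \ref{lem:comp} contradicts the choice of $\tau_j$.\hfill$\Box$

\end{document}
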